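# The Projected Covariance Measure is optimal against every class of alternatives, up to a factor of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Projected Covariance Measure (PCM) of Lundborg, Kim, Shah and Samworth tests whether $X$ helps to predict $Y$ given $Z$. It learns a projection on one half of the data and tests a single covariance on the other, and it is known to be rate-optimal against linear and Hölder alternatives. We prove that the alternatives need have no structure at all, and we determine the exact worst-case cost of the split. From an arbitrary test based on $n$ observations, we construct a projection estimator with which the PCM detects the same regression functions. The nuisance functions may be unknown, provided that their estimates satisfy a product-rate condition. At fixed error probabilities $O(n)$ observations suffice, so the PCM attains the minimax rate over every class of designs and bounded regression functions for which such estimates exist. For bounded responses, local alternatives and levels tending to zero, $(2+o(1))n$ observations suffice, and no projection or splitting ratio can lower the constant 2. The construction also gives a doubly robust test of conditional independence with the same universal rate optimality.

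## 1 Introduction

Suppose that we observe independent copies of $(X,Y,Z)$, with $Y$ real-valued, and ask whether $X$ improves the prediction of $Y$ once $Z$ is available. Write
$$g(X,Z):=\mathbb E(Y\mid X,Z),\qquad m(Z):=\mathbb E(Y\mid Z),\qquad h:=g-m,\qquad \tau:=\mathbb E\,h(X,Z)^2 .$$
The null hypothesis of conditional mean independence is that $\tau=0$. It cannot be tested without restrictions (Shah and Peters, 2020; see also Sutherland, 2026). A standard restriction is that certain regressions on $Z$ can be estimated well.

The Projected Covariance Measure (PCM) of Lundborg et al. (2024) works under a restriction of this kind. One half of the data is used to learn a function $\hat f(X,Z)$. The other half is used to test whether $Y$ and $\hat f(X,Z)$ are correlated after adjusting for $Z$. Its authors aimed for rate-optimal power in diverse settings, and established it in two: the linear model, and $s$-Hölder regression functions in dimension $d$ with $s\ge 3d/4$. Their general power theorem assumes that the residualised projection has correlation with $h$ bounded away from zero. This can fail for signals that are detectable but too weak to estimate.

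The basic question about the method therefore remains. The PCM sets half of the data aside and reduces a composite alternative to a single direction. A general test may scan over many models, use $U$-statistics of any order, or integrate a likelihood against a prior. How much can be lost by restricting attention to the PCM? We show that the answer is a factor of two in sample size.

### 1.1 Outline of our approach and contributions

We treat a competing test $\phi$ on $n$ observations as a black box and convert it into an estimator of the projection. This gives three results.

- **Rate optimality for every class.** With $O(n)$ observations, the PCM has power wherever $\phi$ does, and it retains its normal calibration (Theorem 3). It therefore attains the minimax separation rate over arbitrary classes of designs and regression functions, including classes whose rate is not known (Corollary 4).
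- **Conditional independence.** The same holds for a doubly robust test of $X\perp\!\!\!\perp Y\mid Z$ (Theorem 5). This gives a statistical answer to a question in the conclusion of Lundborg et al. (2024).
- **The exact price of splitting.** For local alternatives and levels tending to zero, two folds of size $(1+o(1))n$ suffice (Theorem 6). There are classes for which $(2-\epsilon)n$ observations do not suffice, however they are divided (Proposition 7). In this regime the worst-case relative efficiency of the PCM is exactly $1/2$.

The main obstacle is that the null contains unknown nuisance functions, so we cannot run $\phi$ on simulated null data. In Section 2 we replace simulation by integration of $\phi$ against signed measures computed from the real observations. Section 3 gives the rate results and Section 4 the sharp constant. Section 5 discusses limitations. Proofs are in the supplementary material, whose sections and results carry the prefix 'S'.

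### 1.2 Literature review

The efficiency of data splitting was examined in Gaussian examples by Moran (1973) and Cox (1975). Split tests are often inadmissible (Fithian et al., 2014; Jacobovic, 2021), but this does not quantify the loss. Kim and Ramdas (2024) found a loss of $\sqrt2$ for split versions of quadratic statistics. Tests based on classification accuracy are optimal or nearly so for Gaussian mean shifts (Kim et al., 2021), and for discrete, smooth and Gaussian sequence models (Gerber et al., 2023). Together with Lundborg et al. (2024), these are the closest results to ours. Each concerns particular classes of alternatives. Related work includes minimax conditional independence testing under smoothness (Neykov et al., 2021), tests with learned weights (Scheidegger et al., 2022), and inference with externally supplied predictions (Kania et al., 2026).

Several of our ingredients have antecedents. Turning a distinguisher into a predictor goes back to Yao (1982); see also Vadhan (2017) and Kothari and Livni (2018). Yao's argument gives a bounded predictor with advantage of order $1/n$, which on its own calls for order $n^2$ test observations. Integrating a gradient along a segment is familiar from feature attribution (Sundararajan et al., 2017). Signed mixtures are used to emulate unavailable operations in quantum error mitigation (Temme et al., 2017), and Definition 1 is a linear analogue of the $\chi^2$ criterion for the 'less noisy' order (Makur and Polyanskiy, 2018). For the sharp constant we write a test as a sequence of bets (Cover, 1965; Koning and van Meer, 2025), and we adapt the forward and reverse martingale argument of Aden-Ali et al. (2023). The lower bound uses the secret sharing scheme of Shamir (1979).

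### 1.3 Preliminaries and notation

All variables take values in standard Borel spaces. Let $O:=(X,Y,Z)$ and $W:=(X,Z)$. For a distribution $P$ of $O$, let $\nu_P$ be the law of $W$ and $k_P(\cdot\mid z)$ the conditional law of $X$ given $Z=z$. Define $g_P,m_P,h_P,\tau_P$ as above. We write $Qu:=\int u\,dQ$, and $Q^n$ for the $n$-fold product of $Q$. A test is a measurable function with values in $[0,1]$. A random sign is uniform on $\{-1,1\}$ and independent of everything else.

When $|g_P|\le1$, we define two distributions under which $W\sim\nu_P$ and $Y\in\{-1,1\}$:

- $P^\star$ has regression function $g_P$;
- $P^\circ$ has regression function $m_P$, and so satisfies the null.

If $Y\in\{-1,1\}$ under $P$, then $P^\star=P$.

We are given an estimate $\hat m$ of $m_P$ and a Markov kernel $\hat k$ estimating $k_P$. They come from an auxiliary sample and are treated as fixed. The estimated regression of $f(X,Z)$ on $Z$ is $\hat kf(z):=\int f(x,z)\,\hat k(dx\mid z)$. Put
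$$L_f(x,y,z):=\{y-\hat m(z)\}\{f(x,z)-\hat kf(z)\}.$$
The PCM computes $\hat f$ on a *learning fold*. On an independent *testing fold* $O_1,\dots,O_N$ it computes
$$L_i:=L_{\hat f}(O_i)+\zeta U_i\{Y_i-\hat m(Z_i)\},\qquad T:=\frac{N^{-1/2}\sum_iL_i}{\{N^{-1}\sum_iL_i^2-(N^{-1}\sum_iL_i)^2\}^{1/2}},\tag{1}$$
and it rejects for large $T$. Here $\zeta\ge0$, the $U_i$ are random signs, and $0/0:=0$.

For $\zeta=0$ this is the statistic of Lundborg et al. (2024). For $\zeta>0$ it is their statistic for the predictor $(X,U)$ and the projection $\hat f+\zeta U$. Appending $U$ changes neither the null nor $\tau_P$. As with the added noise of Dai et al. (2024), its purpose is to prevent degeneracy.

We assume that $\hat k(\cdot\mid z)$ has a density $\omega_P(\cdot,z)$ with respect to $k_P(\cdot\mid z)$, and set
$$\Delta_P:=(m_P-\hat m)(\omega_P-1),\qquad \mathcal E_P:=\nu_P(\Delta_P^2).$$
Since $\hat kf(Z)=\mathbb E_P\{\omega_P(W)f(W)\mid Z\}$, for bounded $f$ we have
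$$PL_f=\nu_P\{(h_P-\Delta_P)f\}.\tag{2}$$
Under the null, $\mathcal E_P^{1/2}$ is thus the largest bias over projections of unit norm. The requirement $N\mathcal E_P\to0$ is the product-rate condition of double machine learning (Chernozhukov et al., 2018), imposed uniformly over projections.

## 2 From tests to projections

### 2.1 Motivation

Let $\phi$ be a symmetric test that distinguishes $P_1^n$ from $P_0^n$, and let $P_t:=(1-t)P_0+tP_1$. Then
$$\frac{d}{dt}P_t^n\phi=(P_1-P_0)u_t,\qquad\text{where}\quad u_t(v):=n\int\phi(v,v_2,\dots,v_n)\prod_{i=2}^nP_t(dv_i).$$
Because $\phi$ is bounded, $\operatorname{Var}_{P_t}(u_t)\le n/4$. The function $u:=\int_0^1u_t\,dt$ of a single observation therefore has a mean difference of order one and a variance of order at most $n$. Its sample mean detects $P_1$ from $O(n)$ observations.

Two difficulties remain. First, $u$ need not be accurately estimable from $O(n)$ observations. We shall see that an unbiased estimate nevertheless inherits both properties. Second, we have no samples from $P_t$. It suffices, however, to estimate $P_t$ unbiasedly from one observation by a signed measure with controlled variance.

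### 2.2 Projection algorithm

A *signed kernel* $A$ assigns measurably to each observation $o$ a finite signed measure $A(o)$ of total mass one on a space $\mathcal V$. We write $Au(o):=\int u\,dA(o)$ and $(PA)u:=P(Au)$.

**Definition 1.** For $K\ge1$, the kernel $A$ is *$K$-admissible at $P$* if the total variation norm of $A(O)$ is square-integrable under $P$, the measure $PA$ is a probability measure, and
$$\operatorname{Var}_P(Au)\le K\operatorname{Var}_{PA}(u)\quad\text{for all bounded measurable }u.$$

Every Markov kernel is 1-admissible. Let $\phi$ be a test on $\mathcal V^n$, symmetric without loss of generality. For signed measures $\mu_i$, write $\phi[\mu_1,\dots,\mu_n]:=\int\phi\,d(\mu_1\otimes\dots\otimes\mu_n)$.

> **Algorithm 1: learning a direction from a test**
>
> **Input:** a test $\phi$ on $\mathcal V^n$, signed kernels $A_0,A_1$, and observations $O_1,\dots,O_N$ with $N\ge n$.
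>
> 1. For $t\in[0,1]$, set $A_t:=(1-t)A_0+tA_1$ and
> $$\hat u_t(v):=n\binom N{n-1}^{-1}\sum_{i_1<\dots<i_{n-1}}\phi[\delta_v,A_t(O_{i_1}),\dots,A_t(O_{i_{n-1}})].$$
> 2. Set $\hat u:=\int_0^1\hat u_t\,dt$.
> 3. Output the truncation $\tilde u$ of $\hat u$ to $[-M,M]$, where $M:=n^{3/4}N^{1/4}$.

**Theorem 2.** *Let $A_0,A_1$ be $K$-admissible at $P$, put $P_b:=PA_b$, and let $O_1,\dots,O_N$ be independent with law $P$. If $N\ge4Kn$, then*
$$\mathbb E\bigl[\{(P_1-P_0)\hat u-(P_1^n\phi-P_0^n\phi)\}^2\bigr]\le\frac{7Kn}{N},\qquad \mathbb E\operatorname{Var}_{P_b}(\hat u)\le n\quad(b=0,1).$$
*Moreover, along any sequence of such problems with $K$ fixed and $n/N\to0$, the function $\psi:=A_1\tilde u-A_0\tilde u$ satisfies*
$$P\psi=P_1^n\phi-P_0^n\phi+o_p(1),\qquad\operatorname{Var}_P(\psi)=O_p(n).\tag{3}$$

The first bound does not involve the distance between $P_0$ and $P_1$. This is essential, because in nonparametric problems that distance is much larger than $n^{-1/2}$.

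## 3 General theory

### 3.1 Type I error control and power

**Assumption 1.** For a constant $\kappa\in(0,1)$, almost surely:

(a) $|g_P|\le1-\kappa$, $\operatorname{Var}_P(Y\mid W)\ge\kappa$ and $\mathbb E_P(Y^4\mid W)\le1/\kappa$;

(b) $|\hat m|\le1$, $\omega_P\le1/\kappa$ and $|\Delta_P|\le\kappa/2$.

For bounded regression functions, the bound on $g_P$ is a choice of scale. In a randomised experiment we may take $\hat k=k_P$ and $\hat m=0$. Then (b) holds and $\mathcal E_P=0$, whatever $m_P$ and the law of $Z$ may be.

Let $\mathcal V$ be the set of pairs $(w,y)$ with $y\in\{-1,1\}$. Write a function on $\mathcal V$ as $u(w,y)=u^+(w)+y\,u^-(w)$. For real $y$, define
$$A_1u(w,y):=u^+(w)+y\,u^-(w),\qquad A_0u:=A_1u-L_{u^-}.\tag{4}$$
Run Algorithm 1 with these kernels on a learning fold of size $N$. Take $\hat f:=\tilde u^-$ and $\zeta:=\sqrt n$ in (1).

**Theorem 3.** *For every $\kappa,\eta\in(0,1)$ there is a constant $C=C(\kappa,\eta)$ with the following property. Let $\phi$ be any test on $n$ observations, let $N\ge Cn$, and let $P$ satisfy Assumption 1 and $N\mathcal E_P\le1/C$.*

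(i) *If $\tau_P=0$, then $\sup_{t}|\mathbb P_P(T\le t)-\Phi(t)|\le\eta$.*

(ii) *If $(P^\star)^n\phi-(P^\circ)^n\phi\ge\eta$, then $\mathbb P_P(T>1/\eta)\ge1-\eta$.*

The constant does not depend on the test, the dimensions or any class of alternatives. The competitor need only succeed for two-point responses. The PCM then succeeds for every noise law allowed by Assumption 1(a). Since (ii) holds for each $P$ separately, any adaptivity of $\phi$ to unknown smoothness or sparsity passes to the PCM.

Call a class $\mathcal P$ *closed* if it contains $P^\star$ and $P^\circ$ whenever it contains $P$. For example, take any set of pairs $(\nu,g)$ that contains $(\nu,m)$ along with $(\nu,g)$. The distributions that have these designs and regression functions and satisfy Assumption 1(a) form a closed class.

The minimax separation rate $\epsilon_n^*$ of $\mathcal P$ is the infimum of those $\epsilon>0$ for which some test on $n$ observations has size at most $1/3$ on $\{P\in\mathcal P:\tau_P=0\}$ and power at least $2/3$ on $\{P\in\mathcal P:\tau_P\ge\epsilon\}$.

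**Corollary 4.** *Let $\mathcal P$, possibly depending on $N$, be a closed class satisfying Assumption 1(a) with fixed $\kappa$. Suppose that, uniformly over $\mathcal P$, Assumption 1(b) holds with probability tending to one and $N\mathcal E_P\to0$ in probability. Let $n=o(N)$ and $\epsilon_N>\epsilon_n^*$. Then there is a projection estimator for which $T$ converges in distribution to $N(0,1)$ uniformly over the null distributions in $\mathcal P$, and*
$$\inf_{P\in\mathcal P:\,\tau_P\ge\epsilon_N}\mathbb P_P(T>z_{1-\alpha})\to1\qquad\text{for every }\alpha\in(0,1).$$

This follows by applying Theorem 3, conditionally on the auxiliary sample, to a test supplied by the definition of $\epsilon_n^*$. For a fixed class with $\epsilon_n^*\asymp n^{-r}$, the PCM is thus uniformly consistent whenever $\epsilon_N/\epsilon_N^*\to\infty$. This is the form of optimality that Lundborg et al. (2024) proved for Hölder classes.

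### 3.2 Conditional independence

Now let $Y$ take values in any standard Borel space, with conditional law $\ell_P(\cdot\mid z)$ given $Z=z$. Let $P^\perp$ be the conditionally independent law with the same $(X,Z)$ and $(Y,Z)$ marginals as $P$. Let $\hat\ell$ be either a Markov kernel or zero, with density $\omega'_P$ relative to $\ell_P$. On functions of $(x,y,z)$, the operators $\hat k$ and $\hat\ell$ integrate out $x$ and $y$ respectively. Put
$$\Delta_P':=(\omega_P-1)(\omega_P'-1),\qquad\mathcal E_P':=P^\perp(\Delta_P'^{\,2}).$$

**Assumption 2.** We have $\omega_P\le1/\kappa$, $\omega'_P\le1/\kappa$ and $\Delta_P'\le1-\kappa$, $P^\perp$-almost surely.

Run Algorithm 1 with $A_1:=I$ and $A_0:=\hat k+\hat\ell-\hat k\hat\ell$. Compute $T$ as in (1) from
$$L_i:=(I-\hat k)(I-\hat\ell)\tilde u(O_i)+\sqrt n\,U_i.$$
Centring by two estimated conditional laws was also used by Shi et al. (2021).

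**Theorem 5.** *For every $\kappa,\eta\in(0,1)$ there is a constant $C$ with the following property. Let $\phi$ be any test on $n$ observations, let $N\ge Cn$, and let $P$ satisfy Assumption 2 and $N\mathcal E'_P\le1/C$.*

(i) *If $X\perp\!\!\!\perp Y\mid Z$ under $P$, then $\sup_t|\mathbb P_P(T\le t)-\Phi(t)|\le\eta$.*

(ii) *If $P^n\phi-(P^\perp)^n\phi\ge\eta$, then $\mathbb P_P(T>1/\eta)\ge1-\eta$.*

The assumptions involve only the $(X,Z)$ and $(Y,Z)$ marginals, so the dependence under the alternative is unrestricted. If $k_P$ is known, they hold automatically with $\hat k=k_P$ and $\hat\ell=0$.

## 4 The exact price of sample splitting

We now let the level $\alpha_n$ tend to zero, as slowly as we please. Put $a_n:=\log(1/\alpha_n)$ and suppose that $a_n=o(n)$. The classes $\mathcal P_n$ and the estimates $\hat m,\hat k$ may depend on $n$.

**Assumption 3.** There are $\kappa\in(0,1)$ and a positive sequence $c_n\to0$ such that every $P\in\mathcal P_n$ satisfies Assumption 1(a), $|Y|\le1$, and
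$$\max\{\|h_P\|_\infty,\ \|\hat m-m_P\|_\infty,\ \|\omega_P-1\|_\infty\}\le c_n,\qquad n\mathcal E_P\le c_na_n.$$

The alternatives are thus local, though at no specified rate, and the nuisance estimates are consistent. Suppose that $n_0$ auxiliary observations give consistent estimates with $\mathcal E_P=O(1/n_0)$. Then $n_0=n/\sqrt{a_n}$ suffices, so the auxiliary sample is asymptotically free.

A split test has *conditional level $\alpha$* at a null distribution if its rejection probability given the learning fold is almost surely at most $\alpha$. This expresses the purpose of splitting, which is that validity should hold whatever was learned.

### 4.1 Two folds of size $n$ suffice

**Theorem 6.** *Suppose that Assumption 3 holds. Let $\mathcal Q_n\subseteq\mathcal P_n$ be arbitrary, and let $\phi_n$ be tests on $n$ observations with*
$$\sup_{P\in\mathcal Q_n}(P^\circ)^n\phi_n\le\alpha_n,\qquad\inf_{P\in\mathcal Q_n}(P^\star)^n\phi_n\to1.$$
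*Then there are projection estimators, constants $\zeta_n$ and thresholds $t_n=(1+o(1))z_{1-\alpha_n}$ such that the PCM test $\{T>t_n\}$, with two folds of size $(1+o(1))n$, satisfies the following.*

(i) *For all large $n$, it has conditional level $\alpha_n$ at every null distribution in $\mathcal P_n$.*

(ii) *$\inf_{P\in\mathcal Q_n}\mathbb P_P(T>t_n)\to1$.*

In words, a sample large enough for any test to detect the signal is also large enough to learn a single direction along which a second sample of the same size detects it.

### 4.2 Lower bound

**Proposition 7.** *Let $\alpha_n\to0$ with $a_n=o(n)$. There are classes $\mathcal Q_n\subseteq\mathcal P_n$ and tests $\phi_n$ that satisfy the hypotheses of Theorem 6 for large $n$, with binary $Y$, $\hat m=m_P$ and $\hat k=k_P$, and have the following property.*

*Fix $\epsilon\in(0,1)$. Consider any PCM with deterministic fold sizes summing to at most $(2-\epsilon)n$, any projection estimator, any $\zeta\ge0$ and any non-negative threshold. If it has conditional level $\alpha_n$ at $P^\circ$ for all $P\in\mathcal Q_n$, then its minimum power over $\mathcal Q_n$ tends to zero.*

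The constant 2 is therefore sharp, and it is due to the split and not to nuisance estimation. The example is designed to be extremal; particular classes can have a smaller constant.

## 5 Conclusion

Under a product-rate condition on the nuisance estimates, the search for a powerful test of conditional mean independence can be confined to the choice of a projection estimator. This costs a constant factor in sample size, and in the regime of Section 4 the worst-case factor is exactly two. Three limitations suggest further work.

**Computation.** Our estimators are explicit, but we do not claim that they run in polynomial time in general. When both kernels are Markov, as in Theorem 5 with $\hat k=k_P$ and $\hat\ell=0$, the function $\hat u$ is an average of functions with values in $[0,n]$. Replacing it by $nN$ Monte Carlo draws adds at most $n/N$ to the two moment bounds in Theorem 2. An efficient version for signed kernels would be valuable.

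**Weaker nuisance conditions.** When $X$ takes finitely many values, $\hat k$ consists of ordinary regressions. For continuous $X$, we require an estimate of a conditional density. This is more than Lundborg et al. (2024) need for their particular projection, so our results do not contain their spline theorem.

**The constant in other regimes.** We have not determined the best constant at a fixed level, or when the law of $Z$ is known.

## References

Aden-Ali, I., Cherapanamjeri, Y., Shetty, A. and Zhivotovskiy, N. (2023). Optimal PAC bounds without uniform convergence. arXiv:2304.09167.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.*, 21.

Cover, T. M. (1965). Behavior of sequential predictors of binary sequences. *Fourth Prague Conference on Information Theory*.

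Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. *Biometrika*, 62.

Dai, B., Shen, X. and Pan, W. (2024). Significance tests of feature relevance for a black-box learner. *IEEE Trans. Neural Netw. Learn. Syst.*, 35.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. arXiv:2306.11085.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.*, 19.

Jacobovic, R. (2021). Simple sufficient condition for inadmissibility of Moran's single-split test. arXiv:2103.11205.

Kania, L., Chakraborty, A., Kennedy, E., Wasserman, L. and Balakrishnan, S. (2026). Optimal inference with black-box predictions. arXiv:2608.10155.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli*, 30.

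Kim, I., Ramdas, A., Singh, A. and Wasserman, L. (2021). Classification accuracy as a proxy for two-sample testing. *Ann. Statist.*, 49.

Koning, N. W. and van Meer, S. (2025). Anytime validity is free: inducing sequential tests. arXiv:2501.03982.

Kothari, P. K. and Livni, R. (2018). Improper learning by refuting. *ITCS*.

Lundborg, A. R., Kim, I., Shah, R. D. and Samworth, R. J. (2024). The Projected Covariance Measure for assumption-lean variable significance testing. *Ann. Statist.*, 52. arXiv:2211.02039.

Makur, A. and Polyanskiy, Y. (2018). Comparison of channels: criteria for domination by a symmetric channel. *IEEE Trans. Inform. Theory*, 64.

Moran, P. A. P. (1973). Dividing a sample into two parts: a statistical dilemma. *Sankhyā A*, 35.

Neykov, M., Balakrishnan, S. and Wasserman, L. (2021). Minimax optimal conditional independence testing. *Ann. Statist.*, 49.

Scheidegger, C., Hörrmann, J. and Bühlmann, P. (2022). The weighted generalised covariance measure. *J. Mach. Learn. Res.*, 23.

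Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.*, 48.

Shamir, A. (1979). How to share a secret. *Commun. ACM*, 22.

Shi, C., Xu, T., Bergsma, W. and Li, L. (2021). Double generative adversarial networks for conditional independence testing. *J. Mach. Learn. Res.*, 22.

Sundararajan, M., Taly, A. and Yan, Q. (2017). Axiomatic attribution for deep networks. *ICML*.

Sutherland, D. J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.

Temme, K., Bravyi, S. and Gambetta, J. M. (2017). Error mitigation for short-depth quantum circuits. *Phys. Rev. Lett.*, 119.

Vadhan, S. (2017). On learning vs. refutation. *COLT*.

Yao, A. C. (1982). Theory and applications of trapdoor functions. *FOCS*.

---

# Supplementary material

Section S1 proves the main results, using the lemmas in Section S2. We usually omit the subscript $P$.

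For a symmetric test $\phi$ on $\mathcal V^n$ and a probability measure $Q$, put $\phi_Q[\mu_1,\dots,\mu_j]:=\phi[\mu_1,\dots,\mu_j,Q,\dots,Q]$. With $V_1,\dots,V_n$ independent of law $Q$, put
$$\sigma_j^2(Q):=\binom nj\,\mathbb E\,\phi_Q[\delta_{V_1}-Q,\dots,\delta_{V_j}-Q]^2,\qquad0\le j\le n.$$
The decomposition of Hoeffding (1948) gives
$$\sum_{j\ge0}\sigma_j^2(Q)=Q^n(\phi^2)\le Q^n\phi,\qquad\sum_{j\ge1}\sigma_j^2(Q)=\operatorname{Var}_{Q^n}(\phi)\le\tfrac14.\tag{S1}$$

Let $\mathbb U_jG$ be the average of a symmetric function $G$ over the $j$-subsets of $O_1,\dots,O_N$. Write $A^{(j)}$ for the list $A(o_1),\dots,A(o_j)$. Let $Q=PA$, $\bar A:=A-Q$ and $p\le n\le N$. By multilinearity,
$$\mathbb U_p\,\phi[\mu_1,\dots,\mu_{n-p},A^{(p)}]=\sum_{j=0}^p\binom pj\mathbb U_j\,\phi_Q[\mu_1,\dots,\mu_{n-p},\bar A^{(j)}].\tag{S2}$$
Suppose that each $G_j$ is symmetric and has mean zero in each of its $j$ arguments. Terms from different subsets are then orthogonal. Since $\binom pj/\binom Nj\le(n/N)^j$,
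$$\mathbb E\Bigl\{\sum_{j=0}^p\binom pj\mathbb U_jG_j\Bigr\}^2\le\sum_{j=0}^p\Bigl(\frac nN\Bigr)^j\binom pj\,\mathbb E\,G_j^2.\tag{S3}$$

## S1 Proofs

### S1.1 Proof of Theorem 2

Let $\rho:=Kn/N\le1/4$, $P_t:=PA_t$, $\bar A_t:=A_t-P_t$ and $\bar D:=\bar A_1-\bar A_0$. Write $\phi_t:=\phi_{P_t}$ and $\sigma^2_{j,t}:=\sigma_j^2(P_t)$. For $t\in(0,1)$,
$$(1-t)\operatorname{Var}_{P_0}(u)+t\operatorname{Var}_{P_1}(u)\le\operatorname{Var}_{P_t}(u).\tag{S4}$$
Admissibility, with convexity for the first bound and Cauchy–Schwarz for the second, now gives
$$P(\bar A_tu)^2\le K\operatorname{Var}_{P_t}(u),\qquad P(\bar Du)^2\le\frac K{t(1-t)}\operatorname{Var}_{P_t}(u).\tag{S5}$$
By (S2), for any finite signed measure $\mu$,
$$\mu\hat u_t=n\sum_{j=0}^{n-1}\binom{n-1}j\mathbb U_j\,\phi_t[\mu,\bar A_t^{(j)}].\tag{S6}$$

*Variance.* Take $\mu=\delta_V-P_t$, with $V\sim P_t$ independent of the data. Apply (S3) conditionally on $V$, then Lemma S1, and use $n\binom{n-1}j=(j+1)\binom n{j+1}$. This yields
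$$\mathbb E\operatorname{Var}_{P_t}(\hat u_t)\le n\sum_{j=0}^{n-1}(j+1)\rho^j\sigma_{j+1,t}^2\le n/4.$$
By (S4) and Minkowski's inequality,
$$\{\mathbb E\operatorname{Var}_{P_1}(\hat u)\}^{1/2}\le\int_0^1\Bigl(\frac n{4t}\Bigr)^{1/2}dt=\sqrt n.$$
The bound for $P_0$ is symmetric.

*Mean difference.* Let $G_{j,t}:=\phi_t[\bar A_t^{(j)}]$. Let $H_{j,t}$ be the sum of the $j$ terms obtained from $G_{j,t}$ by replacing one $\bar A_t(o_i)$ by $\bar D(o_i)$. The product rule gives
$$\frac d{dt}G_{j,t}=(n-j)\,\phi_t[P_1-P_0,\bar A_t^{(j)}]+H_{j,t}.$$
Take $\mu=P_1-P_0$ in (S6), use $n\binom{n-1}j=(n-j)\binom nj$, and integrate over $t$:
$$(P_1-P_0)\hat u=P_1^n\phi-P_0^n\phi+\sum_{j=1}^{n-1}\binom nj\mathbb U_j\Bigl(G_{j,1}-G_{j,0}-\int_0^1H_{j,t}\,dt\Bigr).$$
By (S1), (S3), (S5) and Lemma S1, for $b\in\{0,1\}$ and $t\in(0,1)$,
$$\mathbb E\Bigl\{\sum_{j=1}^{n-1}\binom nj\mathbb U_jG_{j,b}\Bigr\}^2\le\sum_{j\ge1}\rho^j\sigma_{j,b}^2\le\frac\rho4,$$
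$$\mathbb E\Bigl\{\sum_{j=1}^{n-1}\binom nj\mathbb U_jH_{j,t}\Bigr\}^2\le\sum_{j\ge1}\frac{j^2\rho^j\sigma_{j,t}^2}{t(1-t)}\le\frac\rho{4t(1-t)}.$$
The last step uses $j^2\rho^{j-1}\le1$. Since $\int_0^1\{t(1-t)\}^{-1/2}dt=\pi$, Minkowski's inequality bounds the mean squared error by $(1+\pi/2)^2\rho\le7\rho$.

*Truncation.* Taking $\mu=P_t$ in (S6) gives $\mathbb E(P_t\hat u_t)^2\le n^2\sum_{j\ge0}\rho^j\sigma_{j,t}^2\le n^2$. Hence $\mathbb E\,P_t(\hat u_t^2)\le5n^2/4$. As $tP_1\le P_t$ and $(1-t)P_0\le P_t$, Minkowski's inequality gives $\mathbb E\,P_b(\hat u^2)\le5n^2$.

If $n/N\to0$, then $n/M\to0$, so $|P_b\hat u|\le M/2$ with probability tending to one. On that event,
$$|\hat u-\tilde u|\le(|\hat u-P_b\hat u|-M/2)_+\le\frac{(\hat u-P_b\hat u)^2}{2M}.$$
Thus $P_b|\hat u-\tilde u|=O_p(n/M)=o_p(1)$. Since $P\psi=(P_1-P_0)\tilde u$, the first claim in (3) follows. Truncation does not increase variance, so $\operatorname{Var}_P(\psi)\le2K\sum_b\operatorname{Var}_{P_b}(\hat u)=O_p(n)$. ∎

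### S1.2 Proof of Theorem 3

Consider any sequence of problems with $\kappa$ fixed, $n/N\to0$ and $N\mathcal E\to0$. It suffices to show that $T\to N(0,1)$ in distribution in case (i), and that $T\to\infty$ in probability in case (ii). Below, $C$ denotes constants depending only on $\kappa$.

*Admissibility.* By (2) and (4), $P_1:=PA_1$ equals $P^\star$. Likewise, $P_0:=PA_0$ is the law with $W\sim\nu$, $Y\in\{-1,1\}$ and regression function $m+\Delta$. Both regression functions are at most $1-\kappa/2$ in absolute value, so
$$P_b(u^2)\ge\frac\kappa2\,\nu\{(u^+)^2+(u^-)^2\}.$$
Moreover $\mathbb E(Y^2\mid W)\le C$ and $\nu\{(\hat kf)^2\}\le\nu(\omega f^2)\le\nu(f^2)/\kappa$. Therefore $P(A_bu)^2\le C\,P_b(u^2)$. Applying this to $u-P_bu$ shows that both kernels are $K$-admissible, with $K$ depending only on $\kappa$. By (4), $\psi=L_{\hat f}$.

*Normal approximation.* Condition on the learning fold, and let $\mu$ and $\sigma^2$ be the mean and variance of $L_1$. We have $L_1=\{Y_1-\hat m(Z_1)\}\xi$, where $\xi:=(\hat f-\hat k\hat f)(W_1)+\zeta U_1$. Hence
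$$\sigma^2\ge\kappa\,\mathbb E\xi^2=\kappa\bigl[\nu\{(\hat f-\hat k\hat f)^2\}+\zeta^2\bigr].\tag{S7}$$
Since $|\xi|\le3M$, we have $\mathbb EL_1^4\le CM^2\sigma^2$. Since $\sigma^2\ge\kappa n$,
$$\frac{\mathbb E(L_1-\mu)^4}{N\sigma^4}\le\frac{CM^2}{Nn}=C\Bigl(\frac nN\Bigr)^{1/2}\to0.$$
Lemma S3 applies, and it remains to examine $\sqrt N\mu/\sigma$.

*Case (i).* Apply (2) to $\hat f-\hat k\hat f$, noting that $L_f=L_{f-\hat kf}$. With (S7), this gives
$$|\mu|\le\sigma(\mathcal E/\kappa)^{1/2}.\tag{S8}$$
Hence $\sqrt N\mu/\sigma\to0$.

*Case (ii).* The likelihood ratio
$$\frac{dP_0}{dP^\circ}=1+\frac{y\Delta}{1+ym}\tag{S9}$$
lies in $[1/2,3/2]$ and has variance at most $\mathcal E/\kappa$ under $P^\circ$. Since $n\mathcal E\to0$, the total variation distance between $P_0^n$ and $(P^\circ)^n$ tends to zero. By (3), $\mu\ge\eta-o_p(1)$ and $\sigma^2\le\operatorname{Var}_P(\psi)+Cn=O_p(n)$. Hence $\sqrt N\mu/\sigma\to\infty$ in probability. ∎

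### S1.3 Proof of Theorem 5

We again argue along sequences. Each of $\hat ku$, $\hat\ell u$ and $\hat k\hat\ell u$ is a function of $(y,z)$ or of $(x,z)$, so it has the same law under $P$ and $P^\perp$. Hence $P_0:=PA_0$ has density
$$\omega+\omega'-\omega\omega'=1-\Delta'\ge\kappa$$
with respect to $P^\perp$. By Jensen's inequality,
$$P(A_0u)^2\le3P^\perp\{(\omega+\omega'+\omega\omega')u^2\}\le9\kappa^{-3}P_0(u^2).$$
Thus $A_0$ and $A_1$ are $9\kappa^{-3}$-admissible, with $P_1=P$ and $\psi=(I-\hat k)(I-\hat\ell)\tilde u$.

Given the learning fold, $L_1$ has mean $\mu=P\psi$ and variance $\sigma^2=\operatorname{Var}_P(\psi)+n$. Also $|L_1-\mu|\le9M$, so Lemma S3 applies as before.

The operators $\hat k$ and $\hat\ell$ are commuting idempotents, so $A_0\psi=0$ and hence $P_0\psi=0$. In case (i), $P=P^\perp$, so $\mu=P(\Delta'\psi)$ and $P\Delta'=0$. Therefore $\mu^2\le\mathcal E'\sigma^2$ and $\sqrt N\mu/\sigma\to0$.

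In case (ii), $dP_0/dP^\perp$ has variance $\mathcal E'=o(1/n)$, so $P_0^n\phi-(P^\perp)^n\phi\to0$. Then (3) gives $\sqrt N\mu/\sigma\to\infty$ in probability. ∎

### S1.4 Proof of Theorem 6

Fix $\epsilon\in(0,1/100]$ and write $a:=a_n$. We prove (i) and (ii) with
$$N:=\lceil(1+30\epsilon)n\rceil,\qquad\zeta^2:=\epsilon a/n,\qquad t_n:=(1+2\epsilon)\sqrt{2a}.$$
Letting $\epsilon\to0$ sufficiently slowly then gives the theorem, since $z_{1-\alpha_n}\sim\sqrt{2a}$.

The construction does not depend on $P$, so for (ii) it suffices to consider an arbitrary sequence $P\in\mathcal Q_n$. Inequalities are asserted for large $n$. We write 'w.h.p.' for 'with probability tending to one'.

The plan is as follows. We first learn a projection in an artificial experiment whose null consists of random signs. We then encode that projection as a test, transfer the test to the real data, and decode it.

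*Notation.* We may assume that $|\hat m|\le1-\kappa/2$ everywhere. Put
$$\hat v:=1-\hat m^2,\qquad\chi(y,z):=\frac{y-\hat m(z)}{\hat v(z)^{1/2}},\qquad s:=\frac{h-\Delta}{\hat v^{1/2}},\qquad\Pi f:=f-\hat kf,$$
and
$$J(f):=\nu(sf)-\tfrac12\nu(f^2),\qquad q(x):=x-\tfrac12x^2.$$
Let $P_0$ and $P_1=P^\star$ be as in Section S1.2. Since $\mathbb E(h\mid Z)=\mathbb E(\Delta\mid Z)=0$, these laws have the same marginals for $W$ and for $(Y,Z)$. Applying (2) to each gives
$$P_b(\chi\,\Pi f)=b\,\nu(sf)=b\,\nu(s\,\Pi f),\qquad b\in\{0,1\}.\tag{S10}$$
Let $\hat\ell(\cdot\mid z)$ be the law on $\{-1,1\}$ with mean $\hat m(z)$. Under this law $\chi$ has mean zero and variance one. Let $B:=P_Z\otimes\hat k\otimes\hat\ell$, where $P_Z$ is the law of $Z$. The laws $P_0$, $P_1$ and $\nu\otimes\hat\ell$ all have densities $1+O(c_n)$ with respect to $B$, and $\|s\|_\infty=O(c_n)$.

By (S9) and Taylor's theorem, $P^\circ(dP_0/dP^\circ)^p\le1+O(\mathcal E)$ for $p=2/\epsilon$. Hölder's inequality and $n\mathcal E=o(a)$ therefore give
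$$P_0^n\phi_n\le e^{-(1-\epsilon/2)a+o(a)}\le\tfrac14e^{-(1-\epsilon)a}.\tag{S11}$$

*Step 1: an artificial experiment.* On $\mathcal V\times\{-1,1\}$, with $v=(w,y)$, define probability measures
$$Q_b(dv,r):=\tfrac12\{P_0(dv)+b\,r\,s(w)\,(\nu\otimes\hat\ell)(dv)\},\qquad b\in\{0,1\}.$$
Under both, $V\sim P_0$. Under $Q_0$, $R$ is a random sign. Under $Q_1$, $\mathbb E(R\mid V)=O(c_n)$. Both have densities $1+O(c_n)$ with respect to $B'$, the product of $B$ and the law of a random sign.

Functions on $\mathcal V$ and on $\mathcal V\times\{-1,1\}$ have unique expansions
$$u=u_0+\chi u_1,\qquad u'=u_0'+\chi u_1'+ru_2'+r\chi u_3',$$
whose coefficients are functions of $w$. Define signed kernels, depending only on $\hat m$ and $\hat k$, by
$$Au:=u_0+\chi\,\hat ku_1+r\,\Pi u_1,\qquad A'u':=u_0'+\chi\,(\hat ku_1'+\Pi u_2').$$
By (S10) and the equality of marginals,
$$Q_b(Au)=P_0(u_0+\chi\hat ku_1)+b\,\nu(su_1)=P_bu,$$
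$$P_1(A'u')=P_0(u_0'+\chi u_1')+\nu(su_2')=Q_1u'.$$
The operators $\hat k$ and $\Pi$ are complementary orthogonal projections in $L_2(P_Z\otimes\hat k)$. Hence $A:L_2(B)\to L_2(B')$ and $A':L_2(B')\to L_2(B)$ are contractions, and both fix constants. By the density bounds, $A$ is $(1+\epsilon)$-admissible at $Q_0$ and $Q_1$, and $A'$ is $(1+\epsilon)$-admissible at $P_1$.

*Step 2: learning in the artificial experiment.* Put $n_1:=\lceil(1+\epsilon)n\rceil$, $n_2:=\lceil(1+\epsilon)n_1\rceil$ and $n_3:=\lceil(1+\epsilon)n_2\rceil$.

Apply Lemma S2 to $\phi_n$ and $A$. By (S11), we obtain a test on $n_1$ draws that has size at most $e^{-(1-\epsilon)a}$ under $Q_0$ and power tending to one under $Q_1$. Lemma S5 turns it into a function $F=F_0+\chi F_1$, computed from $n_2$ draws from $Q_1$, such that w.h.p.
$$n_1\{\nu(sF_0)-\tfrac12P_0(F^2)\}\ge(1-3\epsilon)(1-\epsilon)a.$$
Now $P_0(F^2)\ge(1-\epsilon)\nu(F_0^2)$. Hence $f:=(1-\epsilon)F_0$ satisfies $\|f\|_\infty=O(c_n)$ and, w.h.p.,
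$$J(f)\ge(1-7\epsilon)a/n.\tag{S12}$$

*Step 3: encoding the projection as a test.* Let $\lambda:=(\kappa/32)^{1/2}$, so that $2\lambda|\chi|\le1$. From a real observation, generate a *signed observation* $(W',R')$, with $R'\in\{-1,1\}$, by tossing a fair coin.

- On heads, let $W':=(X,Z)$ and give $R'$ conditional mean $2\lambda\chi(Y,Z)$.
- On tails, let $W':=(X',Z)$ with $X'\sim\hat k(\cdot\mid Z)$, and give $R'$ conditional mean $-2\lambda\chi(Y,Z)$.

Then $W'$ has law $\nu':=\frac12(1+\omega)\nu$, and $\mathbb E\{R'u(W')\}=\lambda\nu(su)$ for bounded $u$. In particular, $\mathbb E(R'\mid W')=O(c_n)$.

Take $n':=\lceil\epsilon n\rceil$ signed observations, independent of $f$. Put $a':=\lambda^2n'a/n\to\infty$ and $x_i:=(1-\epsilon)\lambda R_i'f(W_i')$. Since $(1-\epsilon)\nu'\le\nu$, we have $\mathbb E\{q(x_i)\mid f\}\ge(1-\epsilon)\lambda^2J(f)$. By (S12) and Lemma S4, the event
$$\sum_{i=1}^{n'}q\bigl((1-\epsilon)x_i\bigr)\ge(1-10\epsilon)a'$$
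holds w.h.p. If the $R'_i$ are replaced by random signs, its probability is at most $e^{-(1-10\epsilon)a'}$, by Markov's inequality and $\cosh x\le e^{x^2/2}$.

*Step 4: returning to the real data.* The indicator of this event is a test based on $n_2$ draws from $Q_1$ and on the signed observations. Hold the latter fixed and apply Lemma S2 with $A'$. This replaces the draws from $Q_1$ by a sample $S$ of $n_3$ draws from $P_1$. Such a sample is obtained from real observations by rounding each $Y$ at random to $\pm1$, preserving its mean.

The new test has power tending to one. Under random signs it rejects with probability at most $4e^{-(1-10\epsilon)a'}\le e^{-(1-11\epsilon)a'}$. Apply Lemma S5 again, now with side information $S$. From $S$ and $\lceil(1+\epsilon)n'\rceil$ signed observations we obtain $F'$ such that w.h.p.
$$n'\{\lambda\nu(sF')-\tfrac12\nu'(F'^2)\}\ge(1-14\epsilon)a'.$$
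Since $\nu'\ge(1-\epsilon)\nu$, the function $f':=(1-\epsilon)F'/\lambda$ satisfies, w.h.p.,
$$J(f')\ge(1-15\epsilon)a/n.\tag{S13}$$
It is computed from at most $(1+5\epsilon)n$ real observations, and $\|f'\|_\infty=O(c_n)$ for every input. Our projection is $\hat f:=f'/\hat v^{1/2}$.

*Step 5: power.* Condition on $\hat f$. In (1),
$$L_i=\chi(Y_i,Z_i)\,\Pi f'(W_i)+\zeta U_i\{Y_i-\hat m(Z_i)\},$$
so $|L_i|\le c_n'$ for a deterministic sequence $c_n'\to0$. By (2), $\mathbb EL_1=\nu(sf')$. Since $|Y|\le1$,
$$\mathbb E[\{Y-\hat m(Z)\}^2\mid W]\le1-2g\hat m+\hat m^2=\hat v\,\{1+O(c_n)\}.$$
Also $\nu\{(\Pi f')^2\}\le\{1+O(c_n)\}\nu(f'^2)$. Hence $(1-\epsilon)\mathbb EL_1^2\le\nu(f'^2)+\zeta^2$. On the event (S13),
$$\mathbb E\,q\bigl((1-\epsilon)L_1\bigr)\ge(1-\epsilon)\{J(f')-\zeta^2/2\}\ge(1-17\epsilon)a/n.$$
By Lemma S4, w.h.p.
$$\sum_{i=1}^Nq\bigl((1-\epsilon)^2L_i\bigr)\ge(1-19\epsilon)\frac{Na}n\ge(1+5\epsilon)a.$$
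For every $\gamma>0$, maximising a quadratic gives
$$\sum_iq(\gamma L_i)\le\frac{(\sum_iL_i)_+^2}{2\sum_iL_i^2}\le\frac{T_+^2}2.$$
Thus $T\ge\{2(1+5\epsilon)a\}^{1/2}>t_n$ w.h.p., which proves (ii).

*Step 6: size.* Let $P\in\mathcal P_n$ be null and condition on $\hat f$. Let $\mu$ and $\sigma^2$ be the mean and variance of $L_1$. By (S7) and (S8), $N\sigma^2\ge\kappa\epsilon a$ and $\sqrt N|\mu|/\sigma=o(\sqrt a)$. Also $|L_i-\mu|\le2c_n'$. Bernstein's inequality and the multiplicative Chernoff bound give
$$\mathbb P\Bigl(\Bigl|\sum_i(L_i-\mu)\Bigr|>(1+\tfrac\epsilon2)\sigma\sqrt{2aN}\Bigr)\le2\exp\Bigl\{-\frac{(1+\epsilon/2)^2a}{1+O(c_n')}\Bigr\},$$
$$\mathbb P\Bigl(\sum_i(L_i-\mu)^2<(1-\tfrac\epsilon2)N\sigma^2\Bigr)\le\exp\Bigl\{-\frac{\kappa\epsilon^3a}{32c_n'^{\,2}}\Bigr\}.$$
Both bounds are $o(e^{-a})$, uniformly in $P$ and $\hat f$. Outside these events the sample variance is at least $(1-\epsilon)\sigma^2$, since $a=o(N)$. Then
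$$T\le\frac{(1+\epsilon/2)\sqrt{2a}+o(\sqrt a)}{\sqrt{1-\epsilon}}<t_n.$$
This proves (i). ∎

### S1.5 Proof of Proposition 7

*The class.* Let $\mathbb F$ be the field with $d:=2^{6n}$ elements, and put $\vartheta:=(\sqrt{2a_n}+a_n^{1/4})/\sqrt n\to0$. For each polynomial $p$ over $\mathbb F$ of degree less than $n$, define $P$ as follows.

- $Z=(Z',p(Z'))$, where $Z'$ is uniform on $\mathbb F\setminus\{0\}$.
- $X=(X_j)_{j\in\mathbb F}$ consists of independent random signs.
- $Y\in\{-1,1\}$ has conditional mean $\vartheta X_{p(0)}$.

Let $\mathcal Q_n$ consist of these laws, and let $\mathcal P_n$ consist of them and their null versions $P^\circ$. Throughout $\mathcal P_n$, $m_P=0$ and $k_P$ is uniform. Assumption 3 therefore holds with exact nuisance functions.

The test $\phi_n$ accepts unless $Z_1',\dots,Z_n'$ are distinct. If they are, it recovers $p$ by interpolation and rejects when $\sum_iY_iX_{i,p(0)}\ge\sqrt{2a_nn}$. Its size is at most $\alpha_n$ by Hoeffding's inequality. Its power tends to one by Chebyshev's inequality and $n^2/d\to0$.

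Now consider a PCM with testing fold of size $N_1$ and learning fold of size $N_2$, where $N_1+N_2\le(2-\epsilon)n$. At least one of the following cases occurs.

*Case 1: $N_1\le(1-\epsilon)n+1$.* Consider the log-likelihood ratio of $P$ to $P^\circ$ on the testing fold. Under $P$ it has mean at most $(1-\epsilon+o(1))a_n$ and variance $O(a_n)$. It is therefore below $(1-\epsilon/2)a_n$ with probability tending to one. The learning fold has the same finite support under $P$ and $P^\circ$. Conditional level $\alpha_n$ thus bounds the power by $\alpha_ne^{(1-\epsilon/2)a_n}+o(1)=o(1)$.

*Case 2: $N_2\le n-2$.* Condition on the learning fold and on any randomisation in $\hat f$. Then $L_i=Y_i\,\xi(X_i,Z_i,U_i)$ for a fixed function $\xi$. Put
$$D_j(z,u):=\sup_{x\in\mathbb R}\bigl|\mathbb E\bigl[X_j\mathbf 1\{\xi(X,z,u)\le x\}\bigr]\bigr|.$$
The distribution functions of $L_1$ under $P$ and $P^\circ$ differ at $x$ by
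$$\tfrac\vartheta2\,\mathbb E\bigl[X_{p(0)}(\mathbf 1\{\xi\le x\}-\mathbf 1\{-\xi\le x\})\bigr].$$
Their Kolmogorov distance is therefore at most $D:=\mathbb E\,D_{p(0)}(Z,U)$.

With all summands but one fixed, the event that $T$ exceeds a non-negative threshold is defined by one linear and one quadratic inequality. It is thus a union of at most two intervals. Replacing the summands one at a time shows that the rejection probabilities with testing fold drawn from $P$ and from $P^\circ$ differ by at most $4N_1D$.

To bound $D$, fix $(z,u)$ and order the points of $\{-1,1\}^{\mathbb F}$ by the value of $\xi$. Cut them into $I$ consecutive blocks $C_1,\dots,C_I$ of equal size, where $I\in[d^{1/3},2d^{1/3}]$ is a power of two. Then
$$D_j(z,u)\le\frac1I+\sum_{i=1}^I|\mathbb E(X_j\mathbf 1_{C_i})|.$$
Bessel's inequality gives $\sum_j\{\mathbb E(X_j\mathbf 1_{C_i})\}^2\le1/I$. By Cauchy–Schwarz,
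$$\frac1d\sum_{j\in\mathbb F}D_j(z,u)\le\frac1I+\Bigl(\frac Id\Bigr)^{1/2}\le3d^{-1/3}.$$

Draw $p$ uniformly at random. Its values at any $n-1$ or fewer non-zero points are independent of $p(0)$. If the learning fold is drawn from $P^\circ$, then $p(0)$ is therefore uniform and independent of that fold together with one further pair $(Z,U)$. In that case $\mathbb ED\le3d^{-1/3}$.

The likelihood ratio of $P$ to $P^\circ$ on the learning fold is at most $2^n$, and $N_1\le2n$. The power averaged over $p$ is consequently at most
$$\alpha_n+24\,n\,2^nd^{-1/3}=\alpha_n+24\,n\,2^{-n}\to0.\qquad∎$$

## S2 Auxiliary lemmas

### S2.1 Signed kernels and studentised means

**Lemma S1.** *Let $\mu_1,\dots,\mu_j$ be independent random signed measures with square-integrable total variation norms. Suppose that $\mathbb E(\mu_iu)^2\le K_i\operatorname{Var}_Q(u)$ for all bounded $u$. Then*
$$\binom nj\,\mathbb E\,\phi_Q[\mu_1,\dots,\mu_j]^2\le K_1\cdots K_j\,\sigma_j^2(Q).$$

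*Proof.* Condition on $\mu_2,\dots,\mu_j$ and apply the hypothesis to $u(v):=\phi_Q[\delta_v,\mu_2,\dots,\mu_j]$. This replaces $\mu_1$ by $\delta_{V_1}-Q$, with $V_1\sim Q$ independent, at the cost of a factor $K_1$. Repeat for the other arguments. ∎

**Lemma S2.** *Let $\phi$ be a test on $\mathcal V^n$, let $A$ be a signed kernel, and let $N\ge Kn$. There is a test $\phi'$ on $N$ observations such that, for every $P$ at which $A$ is $K$-admissible,*
$$P^N\phi'\le4(PA)^n\phi,\qquad P^N(1-\phi')\le4(PA)^n(1-\phi).$$

*Proof.* Symmetrise $\phi$, and put $\hat\phi:=\mathbb U_n\phi[A^{(n)}]$ and $Q:=PA$. By (S1)–(S3) and Lemma S1,
$$\mathbb E\hat\phi^2\le\sum_{j\ge0}(Kn/N)^j\sigma_j^2(Q)\le Q^n\phi.$$
Each $A(o)$ has mass one, so the same argument for $1-\phi$ gives $\mathbb E(1-\hat\phi)^2\le Q^n(1-\phi)$. Take $\phi':=\mathbf 1\{\hat\phi>1/2\}$ and use Markov's inequality. ∎

**Lemma S3.** *Suppose that, given a $\sigma$-algebra, $L_1,\dots,L_N$ are independent and identically distributed with mean $\mu$ and variance $\sigma^2>0$. Suppose that their fourth central moment is at most $\eta_NN\sigma^4$, where $\eta_N\to0$ is deterministic. Then*
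$$T=(G+\sqrt N\mu/\sigma)\{1+o_p(1)\},$$
*where $G\to N(0,1)$ in distribution.*

*Proof.* Apply Lyapunov's theorem conditionally to $G:=\sum_i(L_i-\mu)/(\sigma\sqrt N)$. By Chebyshev's inequality, the sample variance divided by $\sigma^2$ tends to one in probability. ∎

### S2.2 From tests to predictors without loss

Recall that $q(x)=x-x^2/2$, and put $q_\epsilon(x):=q(x)+\epsilon x^2/2$. Then
$$q\bigl((1-\epsilon)x\bigr)=(1-\epsilon)q_\epsilon(x).\tag{S14}$$

**Lemma S4.** *For $\epsilon\in(0,1/4]$ and $|x|\le1$,*
$$e^{-\epsilon q_\epsilon(x)/5}\le1-\epsilon q(x)/5,\qquad e^{\epsilon q_\epsilon(x)/5}\le1+\epsilon q_{2\epsilon}(x)/5.\tag{S15}$$
*If $x_1,\dots,x_N\in[-1,1]$ are independent and identically distributed and $t>0$, then with probability at least $1-e^{-t}$,*
$$\sum_iq\bigl((1-\epsilon)x_i\bigr)\ge(1-\epsilon)\{N\,\mathbb Eq(x_1)-5t/\epsilon\}.$$

*Proof.* For (S15), use $e^y\le1+y+y^2$ for $|y|\le1$, together with $q_\epsilon(x)^2\le9x^2/4\le5x^2/2$. The first bound in (S15) implies that $\exp[\frac\epsilon5\sum_i\{\mathbb Eq(x_1)-q_\epsilon(x_i)\}]$ has mean at most one. Apply Markov's inequality and (S14). ∎

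**Lemma S5.** *Consider a sequence of problems indexed by $n$, with $a\to\infty$ and $0<c\to0$. Let $(V_i,R_i)$ be independent and identically distributed pairs with $R_i\in\{-1,1\}$ and $|\mathbb E(R_i\mid V_i)|\le c$. Let $S$ be independent of them. Let $\phi$ be a test based on $S$ and $n$ pairs, and let $\bar\phi$ be its average over all values of $(R_1,\dots,R_n)$. Suppose that*
$$\mathbb E\phi\to1,\qquad\mathbb E\bar\phi\le e^{-a}.$$
*Fix $\epsilon\in(0,1/4]$. There is a rule, depending only on $(\phi,n,a,c,\epsilon)$, that maps $S$ and $N:=\lceil(1+\epsilon)n\rceil$ pairs to a function $F$ with $|F|\le8c$ such that, with probability tending to one,*
$$n\,\mathbb E\{q(RF(V))\mid F\}\ge(1-3\epsilon)a.$$
*Here $(V,R)$ is a fresh pair.*

*Proof.* We may assume that $8c\le1/2$ and that $a$ is large.

*Step 1: small bets.* Put $\Lambda:=\frac12+\phi/(2\bar\phi)$, with $\Lambda:=1$ if $\bar\phi=0$. By Markov's inequality, w.h.p. $\phi\ge1/2$ and $\bar\phi\le e^{-a+\sqrt a}$. On that event $\log\Lambda\ge a-\sqrt a-\log4$.

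Let $\Lambda_j$ be the average of $\Lambda$ over $R_{j+1},\dots,R_n$. Then $\Lambda_0=1$, $\Lambda_j\ge1/2$ and
$$\Lambda_j=\Lambda_{j-1}(1+R_j\beta_j),$$
where $\beta_j\in(-1,1)$ is a function of $S$, $V_1,\dots,V_n$ and $R_1,\dots,R_{j-1}$. Call $\beta_j$ *large* if $|\beta_j|>8c$, and *small* otherwise.

On $[-1,1]$ we have $\sqrt{1+x}\le1+x/2-x^2/16$. Given the variables that determine a large $\beta_j$, the mean of $\sqrt{1+R_j\beta_j}$ is therefore at most $1+c|\beta_j|/2-\beta_j^2/16\le1$. By the maximal inequality for non-negative supermartingales, w.h.p. the running product of the factors with large bets never exceeds $e^{\sqrt a}$. Hence w.h.p. the running product of the factors with small bets stays above $e^{-a}$ and ends above $e^{a-3\sqrt a}$.

Set $f_j:=(1-8c)\beta_j$ if $\beta_j$ is small and this last product has stayed above $e^{-a}$ through time $j-1$. Set $f_j:=0$ otherwise. For $|x|\le8c$,
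$$\log(1+x)\le x-x^2/2+x^3/3\le q_{8c}(x).$$
By (S14), $H:=\sum_{j=1}^nq(R_jf_j)$ is thus at least $1-8c$ times the logarithm of the stopped product. So $H\ge-a-1$ always, and $H\ge(1-8c)(a-3\sqrt a)$ w.h.p. It follows that
$$\mathbb E(a-H)_+=o(a).\tag{S16}$$

*Step 2: symmetrisation.* The bet $f_j$ does not depend on $R_j$. For $n<t\le N$, evaluate $f_j$ with $v$ in position $j$ and with $n-1$ distinct pairs from the first $t-1$ in the other positions. Let $F_t(v)$ be the average over $j$ and over all such ordered selections. Then $F_t$ is symmetric in the first $t-1$ pairs. Put $x_t:=R_tF_t(V_t)$.

Let $\mathcal G_t$ be generated by $S$, the unordered collection of the first $t$ pairs, and the pairs $t+1,\dots,N$. Given $\mathcal G_t$, the order of the first $t$ pairs is uniformly random. Concavity of $q$ gives
$$\mathbb E\{q(x_t)\mid\mathcal G_t\}\ge H_t/n,$$
where $H_t$ is the average of $H$ over ordered selections of $n$ of the first $t$ pairs. By Jensen's inequality, $\mathbb E(a-H_t)_+\le\mathbb E(a-H)_+$. With (S16) and Markov's inequality, this yields
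$$\sum_{t=n+1}^N\mathbb E\{q(x_t)\mid\mathcal G_t\}\ge\frac{N-n}n\,a\,\{1-o_p(1)\}.\tag{S17}$$

*Step 3: reversing time.* Let $\mathcal F_t$ be generated by $S$ and the first $t$ pairs. The $\sigma$-algebras $\mathcal G_t$ increase as $t$ decreases, and $x_t$ is measurable with respect to both $\mathcal G_{t-1}$ and $\mathcal F_t$. Use (S15) and condition successively, backwards in time for the first sum below and forwards for the second:
$$\mathbb E\exp\Bigl[\frac\epsilon5\sum_t\bigl(\mathbb E\{q(x_t)\mid\mathcal G_t\}-q_\epsilon(x_t)\bigr)\Bigr]\le1,$$
$$\mathbb E\exp\Bigl[\frac\epsilon5\sum_t\bigl(q_\epsilon(x_t)-\mathbb E\{q_{2\epsilon}(x_t)\mid\mathcal F_{t-1}\}\bigr)\Bigr]\le1.$$
Both sums are therefore bounded above by $O_p(1)$. Since $(N-n)a/n\ge\epsilon a\to\infty$, (S17) gives
$$\frac n{N-n}\sum_{t=n+1}^N\mathbb E\{q_{2\epsilon}(x_t)\mid\mathcal F_{t-1}\}\ge a\{1-o_p(1)\}.$$
Finally, put
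$$F:=\frac{1-2\epsilon}{N-n}\sum_{t=n+1}^NF_t.$$
By (S14) and concavity of $q_{2\epsilon}$, we have $n\,\mathbb E\{q(RF(V))\mid F\}\ge(1-2\epsilon)a\{1-o_p(1)\}$, as required. ∎
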